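# Linear Fragments of Monadic Second-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramsky, Montacute and Shah characterised the first-order properties of transition systems that are invariant under labelled trace equivalence. We extend their Van Benthem–Rosen theorem to monadic second-order logic (MSO). Over all structures, the invariant MSO properties are the Boolean combinations of regular path properties. Over finite structures, and over image-finite structures, one further operator is needed, expressing unbounded repetition, and its nesting depth gives a strict hierarchy. The finite case holds for every property of finite index, so it also covers edge-set quantification and modular counting. In all three settings we obtain preservation theorems for trace inclusion and labelled trace inclusion. We deduce that trace invariance of $\mu$-calculus formulas over finite structures is decidable.

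## 1 Introduction

This paper joins three subjects: characterisation theorems in the style of Van Benthem [2] and Rosen [19], the linear-time end of Van Glabbeek's spectrum [11], and the algebra of regular languages.

As an application of linear arboreal categories, Abramsky, Montacute and Shah [1, Theorem 8.1] showed that a first-order formula of quantifier rank $r$ is invariant under labelled trace equivalence exactly when it is equivalent to a linear modal formula of depth $2^r$. (Boolean combinations must be allowed here, since $\neg\Diamond\top$ is invariant.) Their proof adapts the locality argument of Otto [17], and gives the same logic over finite and over arbitrary structures. Locality also limits the theorem to properties of a bounded initial part of each trace. Reachability and termination lie outside its scope.

The natural setting for such properties is MSO. Its bisimulation-invariant fragment is the modal $\mu$-calculus, by Janin and Walukiewicz [14] over all structures, and by Colcombet, Doumane and Kuperberg [7] over finite structures. These theorems place trace-invariant MSO inside the $\mu$-calculus, but do not identify it. On finite forests, Bojańczyk, Straubing and Walukiewicz [4] gave an algebraic description of the Boolean combinations of regular path properties. To our knowledge, no characterisation of trace-invariant MSO was known for finite systems with cycles.

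One might expect Boolean combinations of $\omega$-regular path properties to be the answer. They are not. Consider the property

> there are infinitely many traces of the form $c^nd$.

It is trace invariant, and on finite structures it is MSO-definable. Yet it is not a Boolean combination of statements asserting the existence of a single finite or infinite trace (Proposition 7.1). We express it as $\langle c^\sharp d\rangle\top$, where $\sharp$ denotes unbounded repetition. Our main result, Theorem 5.1, says that this operator is all that is missing.

| Structures | Trace-invariant MSO consists of Boolean combinations of propositional variables and formulas $\langle e\rangle\top$, where |
|---|---|
| finite | $e$ is a regular expression with $\sharp$ |
| image-finite | $e$ is a regular expression with $\sharp$ |
| all | $e$ is a regular expression |

Thus the finite and the classical theorem require different logics, in contrast with [1] and with [7, 14].

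The finite case is the substantial one, and its proof does not use [7]. We attach to an invariant property a finite quotient of the algebra of regular languages, and show that iteration of matrices over this quotient can be described using $\sharp$. The operator is modelled on the unbounded exponent of Bojańczyk and Colcombet [3] and on stabilisation in the theory of regular cost functions [6]. The main induction follows a pattern familiar from proofs of the Krohn–Rhodes theorem and from Wilke [21]. The use of matrices, with groups as a separate case, is in the spirit of Conway [8].

**Outline.** Section 2 fixes notation and lists the results we quote. Section 3 defines the logic and proves its invariance. Section 4 develops the algebra. Sections 5 and 6 prove the characterisation and preservation theorems. Section 7 shows that $\sharp$ and its nesting are necessary. Section 8 lists open questions.

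## 2 Preliminaries

### 2.1 Kripke models and traces

Fix a finite non-empty set $\mathsf{Act}$ of actions and a finite set $\mathsf{PV}$ of propositional variables. A *structure* $\mathcal A$ has a set of states $A$, binary relations $R_\alpha$ for $\alpha\in\mathsf{Act}$, and a valuation $V\colon A\to\wp(\mathsf{PV})$. It is *image-finite* if every state has finitely many successors.

Let $\Sigma=\mathsf{Act}\times\wp(\mathsf{PV})$. For $c=(\alpha,U)$, write $s\xrightarrow{c}t$ if $R_\alpha(s,t)$ and $V(t)=U$. Let $\mathsf{tr}(\mathcal A,a)\subseteq\Sigma^+$ be the set of labels of non-empty finite runs from $a$. We use three relations from [1].

- *Labelled trace inclusion*: $(\mathcal A,a)\subseteq^{\mathsf{ltr}}(\mathcal B,b)$ if $V(a)=V(b)$ and $\mathsf{tr}(\mathcal A,a)\subseteq\mathsf{tr}(\mathcal B,b)$.
- *Labelled trace equivalence* $\sim^{\mathsf{ltr}}$ is $\subseteq^{\mathsf{ltr}}$ in both directions.
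- *Trace inclusion*: $(\mathcal A,a)\subseteq^{\mathsf{tr}}(\mathcal B,b)$ if $V(a)\subseteq V(b)$ and, for each $(\alpha_1,U_1)\cdots(\alpha_n,U_n)\in\mathsf{tr}(\mathcal A,a)$, there is $(\alpha_1,U_1')\cdots(\alpha_n,U_n')\in\mathsf{tr}(\mathcal B,b)$ with $U_i\subseteq U_i'$ for all $i$.

Unless qualified, *invariant* means invariant under $\sim^{\mathsf{ltr}}$.

### 2.2 Monadic second-order logic

The MSO formulas we characterise have one free first-order variable, interpreted as the distinguished point.

An *$n$-boundaried structure* is a finite structure with a list of $n$ distinct states. Given two of these, $\mathcal A\oplus\mathcal B$ is their disjoint union with corresponding boundary states identified.

**Definition 2.1** (finite index). Let $\mathscr D$ be an isomorphism-closed class of finite pointed structures. For $n$-boundaried $\mathcal A,\mathcal A'$, write $\mathcal A\equiv_{\mathscr D}\mathcal A'$ if
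$$(\mathcal A\oplus\mathcal B,b)\in\mathscr D\iff(\mathcal A'\oplus\mathcal B,b)\in\mathscr D$$
for all $n$-boundaried $\mathcal B$ and all $b\in B$. The class $\mathscr D$ has *finite index* if, for each $n$, this relation has finitely many classes.

We quote the following standard results.

- **(F1)** Every MSO-definable class of finite pointed structures has finite index. This remains true when MSO is extended by edge-set quantification and modular counting [9].
- **(F2)** Agreement on MSO sentences of quantifier rank $r$ partitions $\Sigma^+$ into finitely many regular languages [5].
- **(F3)** If an MSO formula $\theta(T)$ is satisfied in the full $\Sigma$-branching tree by some $T\subseteq\Sigma^*$, then it is satisfied by a regular $T$ [18].
- **(F4)** The $\mu$-calculus has the finite model property [15] and decidable satisfiability [20].

We also use that $\mu$-calculus formulas are MSO-definable and bisimulation invariant. Those built from literals and fixpoint variables by $\wedge,\vee,\Diamond_\alpha,\mu,\nu$ are preserved by simulations that relate only states of equal valuation.

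## 3 Linear fixpoint logic

**Definition 3.1** (programs). Programs are generated by
$$e::=\varnothing\mid c\mid e\cup e\mid ee\mid e^+\mid e^\sharp,\qquad c\in\Sigma.$$
On any structure, a program $e$ defines a monotone operator $\langle e\rangle$ on sets of states:
$$
\begin{aligned}
\langle\varnothing\rangle X&=\varnothing, & \langle c\rangle X&=\{s\mid s\xrightarrow{c}t\text{ for some }t\in X\},\\
\langle e\cup f\rangle X&=\langle e\rangle X\cup\langle f\rangle X, & \langle ef\rangle X&=\langle e\rangle\langle f\rangle X,\\
\langle e^+\rangle X&=\mu Z.\,\langle e\rangle(X\cup Z), & \langle e^\sharp\rangle X&=\nu Z.\,(\langle e^+\rangle X\cap\langle e^+\rangle Z).
\end{aligned}
$$
A *diamond* is a formula $\langle e\rangle\top$. It holds in $(\mathcal A,a)$ if $a\in\langle e\rangle A$.

The logic $\mathcal L^\sharp$ consists of the Boolean combinations of propositional variables and diamonds. Its $\sharp$-free fragment is $\mathcal L^{\mathsf{reg}}$. Both are fragments of the $\mu$-calculus. If $e$ is $\sharp$-free, then $\langle e\rangle\top$ says that some trace belongs to the regular language denoted by $e$.

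On finite structures, programs also denote binary relations $[\![e]\!]$. Interpret $\varnothing$ as the empty relation, $c$ as $\xrightarrow{c}$, and the regular operations as union, composition and transitive closure. Put
$$[\![e^\sharp]\!]=\{(s,t)\mid (s,m),(m,m),(m,t)\in[\![e^+]\!]\text{ for some state }m\}.$$

**Lemma 3.2.** *On a finite structure, $s\in\langle e\rangle X$ iff $(s,t)\in[\![e]\!]$ for some $t\in X$.*

*Proof.* We use induction on programs. Only $e^\sharp$ needs an argument. If $m$ witnesses $(s,t)\in[\![e^\sharp]\!]$ with $t\in X$, then $Z=\{s,m\}$ satisfies $Z\subseteq\langle e^+\rangle X\cap\langle e^+\rangle Z$. Hence $s\in\langle e^\sharp\rangle X$.

Conversely, any $s\in\langle e^\sharp\rangle X$ starts an infinite $[\![e^+]\!]$-chain inside $\langle e^+\rangle X$. Take for $m$ a state occurring infinitely often in this chain. ∎

On arbitrary structures, $\sharp$ is computed by a descending iteration.

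**Lemma 3.3.** *Let $Y_0=\langle e^+\rangle X$, $Y_{\beta+1}=\langle e^+\rangle Y_\beta$, and $Y_\lambda=\bigcap_{\beta<\lambda}Y_\beta$ at limit ordinals. This sequence decreases, and its eventual value is $\langle e^\sharp\rangle X$. In particular, $\langle e^\sharp\rangle X=\langle e^+\rangle\langle e^\sharp\rangle X$.*

*Proof.* We have $\langle e\rangle Y_0\subseteq\langle e\rangle(X\cup Y_0)=Y_0$. So $Y_0$ is a prefixed point of $Z\mapsto\langle e\rangle(Y_0\cup Z)$, and $Y_1\subseteq Y_0$. By monotonicity the sequence decreases. Its eventual value $Y$ satisfies $Y=Y_0\cap\langle e^+\rangle Y$. Any $Z$ with $Z\subseteq Y_0\cap\langle e^+\rangle Z$ is contained in every $Y_\beta$, by induction on $\beta$. ∎

**Proposition 3.4.** *Diamonds are preserved under $\subseteq^{\mathsf{ltr}}$ between image-finite structures. Diamonds without $\sharp$ are preserved under $\subseteq^{\mathsf{ltr}}$ between arbitrary structures.*

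*Proof.* The second statement is immediate. For the first, let $\mathcal A$ be image-finite. For $Q\subseteq A$, let $Q\cdot c$ be the set of $\xrightarrow{c}$-successors of members of $Q$. The structure $\det\mathcal A$ has as states the non-empty *finite* subsets of $A$ on which $V$ is constant, each carrying that valuation. Its transitions are $Q\xrightarrow{c}Q\cdot c$ whenever $Q\cdot c\ne\varnothing$.

For $X\subseteq A$, let $X^\exists$ be the set of states of $\det\mathcal A$ that meet $X$. The map $X\mapsto X^\exists$ preserves arbitrary unions. Since the states are finite sets, it also preserves intersections of decreasing chains. We claim that
$$\langle e\rangle(X^\exists)=(\langle e\rangle X)^\exists\quad\text{for all }X\subseteq A.$$

For a letter $c$, this says that $Q\cdot c$ meets $X$ iff $Q$ meets $\langle c\rangle X$. The cases of $\varnothing$, union and concatenation are immediate. For $e^+$, the induction hypothesis and preservation of unions show that the ordinal approximants of the two least fixpoints correspond. For $e^\sharp$, the case of $e^+$ and preservation of decreasing intersections show that the two sequences of Lemma 3.3 correspond.

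Taking $X=A$, we see that $(\mathcal A,a)$ and $(\det\mathcal A,\{a\})$ satisfy the same diamonds. Now suppose $(\mathcal A,a)\subseteq^{\mathsf{ltr}}(\mathcal B,b)$ with $\mathcal B$ image-finite. The pairs $(\{a\}\cdot w,\{b\}\cdot w)$, for $w$ empty or in $\mathsf{tr}(\mathcal A,a)$, form a valuation-preserving simulation from $\det\mathcal A$ to $\det\mathcal B$. Such a simulation preserves diamonds. ∎

## 4 Trace algebras

Throughout this section, $\mathscr D$ is an invariant class of finite pointed structures with finite index. Let $\mathsf{Reg}$ be the algebra of regular subsets of $\Sigma^+$, with $\varnothing$, union, concatenation and $L\mapsto L^+$.

### 4.1 A finite quotient

We use automata with labelled states, as in Glushkov's construction [12]. An *automaton* $N$ is a finite directed graph whose states are labelled in $\Sigma$, with sets of initial and final states. It accepts the label sequences of paths from initial to final states, including paths with a single state. It is *trim* if every state lies on such a path. Every language in $\mathsf{Reg}$ is accepted by a trim automaton.

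An automaton $N$ gives a structure $N^\circ$ on the same states. A state labelled $(\alpha,U')$ receives valuation $U'$, and the edges entering it are placed in $R_\alpha$. For $U\subseteq\mathsf{PV}$, the pointed structure $N_U$ has an additional root of valuation $U$, with an edge of the appropriate action to each initial state.

If $N$ is trim and accepts $L$, then the traces of $N_U$ are the non-empty prefixes of words in $L$. Call $L$ *$U$-accepted* if $N_U\in\mathscr D$. By invariance, this does not depend on the choice of the trim automaton $N$.

**Proposition 4.1.** *There are a finite algebra $K$, a surjective homomorphism $h\colon\mathsf{Reg}\to K$, and sets $F_U\subseteq K$ such that, for all finite $(\mathcal A,a)$,*
$$(\mathcal A,a)\in\mathscr D\iff h(\mathsf{tr}(\mathcal A,a))\in F_{V(a)}.$$

*Proof.* Define *contexts* by
$$C::=\square\mid C\cup J\mid JC\mid CJ\mid C^+,$$
where $J$ ranges over non-empty members of $\mathsf{Reg}$. Write $L\approx L'$ if, for every $C$ and $U$, the language $C[L]$ is $U$-accepted iff $C[L']$ is. Contexts compose, and operations with an empty constant argument are trivial, so $\approx$ is a congruence.

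Let $h$ be the quotient map, and let $F_U$ be the image of the $U$-accepted languages. The context $\square$ shows that $L$ is $U$-accepted iff $h(L)\in F_U$. The displayed equivalence follows by invariance, since $\mathsf{tr}(\mathcal A,a)$ is regular and closed under non-empty prefixes. It remains to show that $\approx$ has finitely many classes.

For each non-empty $L\in\mathsf{Reg}$, build an automaton $N_L$ as follows.

1. For each $c\in\Sigma$, take an initial state $i_c$ and a final state $f_c$, both labelled $c$.
2. For each letter $c\in L$, take a state $o_c$ labelled $c$ that is both initial and final.
3. For $c,d\in\Sigma$, add an edge $i_c\to f_d$ if $cd\in L$.
4. For $c,d\in\Sigma$, add a disjoint automaton for $\{w\in\Sigma^+\mid cwd\in L\}$. Add edges from $i_c$ to its initial states and from its final states to $f_d$. Its own states then cease to be initial or final.
5. Delete the states that lie on no accepting path.

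Then $N_L$ is trim and accepts $L$. Call the surviving states $i_c,f_c,o_c$ its *ports*. There are at most $3|\Sigma|$ of them. We regard them, in a fixed order, as the boundary of $N_L^\circ$.

Union of automata is disjoint union. Concatenation adds all edges from the final states of the first automaton to the initial states of the second, keeping the initial states of the first and the final states of the second. Iteration adds all edges from final states to initial states. These operations preserve trimness when the languages are non-empty. Fixing trim automata for the constants of $C$, we obtain a trim automaton $C[N_L]$ for $C[L]$.

By induction on $C$, any state of $N_L$ that is incident with an added edge, or is initial or final in $C[N_L]$, is a port. Moreover, the added states, the added edges, and the initial and final sets depend only on $C$ and the set of port names. Therefore
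$$(C[N_L])_U\cong(N_L^\circ\oplus\mathcal B,b),$$
where $(\mathcal B,b)$ depends only on $C$, $U$ and the set of port names.

Hence $L\approx L'$ whenever $N_L$ and $N_{L'}$ have the same port names and $N_L^\circ\equiv_{\mathscr D}N_{L'}^\circ$. Since $\mathscr D$ has finite index, the non-empty languages fall into finitely many classes. The empty language adds at most one more. ∎

We write the operations of $K$ as $0$, $x\vee y$, $xy$ and $x^+$, and put $x\le y$ if $x\vee y=y$. Every identity of $\mathsf{Reg}$ holds in $K$. Thus multiplication is associative and distributes over finite joins, all operations are monotone, and
$$x^+=x\vee xx^+=x\vee x^+x,\qquad x^+x^+\le x^+=(x^+)^+,\qquad x(yx)^+=(xy)^+x.$$
If $u$ is idempotent, then $u=uu\le uu^+$ and likewise $u\le u^+u$. Hence
$$uu^+=u^+=u^+u.\tag{1}$$
Note that $u^+$ may be strictly above $u$, although every power of $u$ equals $u$. The operator $\sharp$ will detect this difference.

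### 4.2 Matrix iteration

Square matrices over $\mathsf{Reg}$ or $K$ have the usual join and product. For a matrix indexed by $\{1,\dots,n\}$, put $M^{(0)}=M$ and
$$M^{(j)}_{st}=M^{(j-1)}_{st}\vee M^{(j-1)}_{sj}M^{(j-1)}_{jt}\vee M^{(j-1)}_{sj}\big(M^{(j-1)}_{jj}\big)^+M^{(j-1)}_{jt}.\tag{2}$$
Define $M^+=M^{(n)}$. Over $\mathsf{Reg}$, this is the McNaughton–Yamada recurrence [16], and $M^+=\bigcup_{i\ge1}M^i$.

Applied entrywise, $h$ is surjective and commutes with join, product and iteration of matrices. Consequently, identities between language matrices, or between their entries, also hold over $K$. In particular, $M^+$ does not depend on the ordering of the indices.

**Lemma 4.2.** *Over $K$, the matrix $M^+$ is the least $H$ such that $M\le H$, $HH\le H$, and $(H_{jj})^+\le H_{jj}$ for all $j$.*

*Proof.* These three inequalities hold with $H=M^+$ for language matrices, and hence over $K$. For any $H$ satisfying them, (2) and monotonicity give $M^{(j)}\le H$ by induction on $j$. ∎

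We now consider families $M=(M_{\mathcal A})$, with one $A\times A$ matrix over $K$ for each finite structure $\mathcal A$. Operations on families are taken separately for each $\mathcal A$. For $x\in K$ and a program $e$, let $x[e]$ be the family whose $(s,t)$ entry is $x$ if $(s,t)\in[\![e]\!]$, and $0$ otherwise.

**Definition 4.3** (definable family). For $X\subseteq K$, a family $M$ is *$X$-definable* if $M=\bigvee_{x\in X}x[e_x]$ for some programs $e_x$. These programs do not depend on the structure.

We have $x[e]\vee x[f]=x[e\cup f]$ and $x[e]\cdot y[f]=(xy)[ef]$. So if $M$ is $X$-definable and $N$ is $Y$-definable, then $M\vee N$ is $(X\cup Y)$-definable and $MN$ is $XY$-definable. We want a corresponding statement for iteration, and begin with groups.

**Lemma 4.4** (group lemma). *Let $G\subseteq K$ be a group under multiplication, with identity $u$. If $M$ is $G$-definable, then $M^+$ is $(G\cup Gu^+)$-definable.*

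*Proof.* For $g\in G$, we have
$$gu^+=g(g^{-1}g)^+=(gg^{-1})^+g=u^+g,\qquad g=gu\le gu^+.\tag{3}$$

Write $M=\bigvee_g g[e_g]$. For each $g$, the non-empty sequences of elements of $G$ with product $g$ form a regular language over the alphabet $G$. Take an expression for it built from $\varnothing$, letters, union, concatenation and ${}^+$. Replace each letter $k$ by $e_k$, and call the resulting program $w_g$. Put
$$z_g=\bigcup_{g_1g_2=g}w_{g_1}\,(w_u)^\sharp\,w_{g_2}.$$
We shall prove that
$$M^+=\bigvee_{g\in G}g[w_g]\ \vee\ \bigvee_{g\in G}(gu^+)[z_g].\tag{4}$$

Fix a finite structure $\mathcal A$. Let $\Gamma$ be the graph on $A\times G$ with an edge $(s,k)\to(t,kg)$ whenever $(s,t)\in[\![e_g]\!]$. For vertices $\xi=(s,k)$ and $\eta=(t,l)$, put $\delta(\xi,\eta)=k^{-1}l$. Then $\delta(\xi,\zeta)\delta(\zeta,\eta)=\delta(\xi,\eta)$. Let $\widehat M$ be the matrix with entry $\delta(\xi,\eta)$ at each edge of $\Gamma$, and $0$ elsewhere. We have
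$$(M^+)_{st}=\bigvee_{g\in G}(\widehat M^+)_{(s,u),(t,g)}.\tag{5}$$
To see this, lift both matrices to $\mathsf{Reg}$ by replacing each coefficient $g$ with a fixed $L_g\in h^{-1}(g)$. Both sides become the union of the languages $L_{g_1}\cdots L_{g_n}$ with $n\ge1$ and $(s,t)\in[\![e_{g_1}\cdots e_{g_n}]\!]$. Now apply $h$.

Write $\xi\leadsto\eta$ if $\Gamma$ has a path of positive length from $\xi$ to $\eta$. Call $(\xi,\eta)$ *cyclic* if $\xi\leadsto\zeta\leadsto\zeta\leadsto\eta$ for some $\zeta$. Define
$$H_{\xi\eta}=\begin{cases}\delta(\xi,\eta)\,u^+&\text{if }(\xi,\eta)\text{ is cyclic},\\ \delta(\xi,\eta)&\text{if }\xi\leadsto\eta\text{ and }(\xi,\eta)\text{ is not cyclic},\\ 0&\text{otherwise.}\end{cases}$$
We claim that $\widehat M^+=H$.

For $\widehat M^+\le H$, we check the conditions of Lemma 4.2. By (3), $\widehat M\le H$. Next, $H_{\xi\zeta}H_{\zeta\eta}$ is $0$ unless $\xi\leadsto\zeta\leadsto\eta$, in which case there are two possibilities.

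- If neither $(\xi,\zeta)$ nor $(\zeta,\eta)$ is cyclic, the product is $\delta(\xi,\eta)\le H_{\xi\eta}$.
- If one of them is cyclic, so is $(\xi,\eta)$. By (3) and $u^+u^+\le u^+$, the product is at most $\delta(\xi,\eta)u^+=H_{\xi\eta}$.

So $HH\le H$. Finally, each diagonal entry of $H$ is $0$ or $uu^+=u^+$, and both are fixed by ${}^+$.

For the reverse inequality, let $Z=\widehat M^+$. Multiplying along a path shows that $\xi\leadsto\eta$ implies $\delta(\xi,\eta)\le Z_{\xi\eta}$. If $\zeta$ witnesses that $(\xi,\eta)$ is cyclic, then $u\le Z_{\zeta\zeta}$, and so $u^+\le(Z_{\zeta\zeta})^+\le Z_{\zeta\zeta}$. Hence
$$Z_{\xi\eta}\ge\delta(\xi,\zeta)\,u^+\,\delta(\zeta,\eta)=\delta(\xi,\eta)\,u^+.$$
This proves the claim.

By construction, $(s,k)\leadsto(t,kg)$ iff $(s,t)\in[\![w_g]\!]$. Thus $((s,u),(t,g))$ is cyclic iff there are a state $m$ and a factorisation $g=g_1g_2$ with
$$(s,m)\in[\![w_{g_1}]\!],\qquad(m,m)\in[\![w_u]\!],\qquad(m,t)\in[\![w_{g_2}]\!].$$
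This condition implies $(s,t)\in[\![z_g]\!]$, since it gives $(m,m)\in[\![(w_u)^\sharp]\!]$. The converse follows from $[\![w_kw_l]\!]\subseteq[\![w_{kl}]\!]$. Substituting $H$ into (5), and using $g\le gu^+$, gives (4). ∎

Call $S\subseteq K$ *stable* if $SS\subseteq S$ and $u^+\in S$ for every idempotent $u\in S$. The set $K$ is stable. If $S$ is stable and $x\in S$, then $xS$ is a stable subset of $S$. Indeed, it is closed under products, and for an idempotent $u\in xS$, equation (1) gives $u^+=uu^+\in xSS\subseteq xS$. Symmetrically, $Sx$ is stable.

**Proposition 4.5.** *Let $S$ be stable and $X\subseteq S$. If $M$ is $X$-definable, then $M^+$ is $S$-definable.*

*Proof.* We use induction on $(|S|,|X|)$ in lexicographic order. If $X$ is empty, then $M^+=0$.

Suppose $X=\{x\}$. Choose $n\ge1$ such that $u=x^n$ is idempotent. The family $M^n$ is $\{u\}$-definable, so $(M^n)^+$ is $S$-definable by Lemma 4.4 for the trivial group. With $P=M\vee\dots\vee M^n$, we have $M^+=P\vee P(M^n)^+$, which is $S$-definable.

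Now let $|X|\ge2$. There are three cases.

*Case 1: $xS\ne S$ for some $x\in X$.* Write $M=N\vee P$, where $N$ is $\{x\}$-definable and $P$ is $(X\setminus\{x\})$-definable. By induction, $N^+$ and $P^+$ are $S$-definable. Hence
$$T=N^+P^+=N(P^+\vee N^+P^+)$$
is $xS$-definable. Since $xS$ is stable and smaller than $S$, induction shows that $T^+$ is $xS$-definable, and so $S$-definable. Splitting a word over two letters into maximal blocks gives the language identity
$$(N\vee P)^+=N^+\vee P^+\vee P^+N^+\vee T^+\vee P^+T^+\vee T^+N^+\vee P^+T^+N^+.$$
It therefore holds for matrices over $K$, and every term on the right is $S$-definable.

*Case 2: $Sx\ne S$ for some $x\in X$.* Reverse all products in Case 1.

*Case 3: $xS=S=Sx$ for all $x\in X$.* Left and right multiplication by each element of $X$ are permutations of the finite set $S$. The same then holds for each element of the semigroup $G\subseteq S$ generated by $X$. So $G$ is a finite cancellative semigroup, hence a group. If $u$ is its identity, stability gives $G\cup Gu^+\subseteq S$, and Lemma 4.4 applies. ∎

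## 5 Characterisation theorem

Let $\mathscr C$ be the class of finite, of image-finite, or of all pointed structures. Put $\mathcal L_{\mathscr C}=\mathcal L^\sharp$ in the first two cases, and $\mathcal L_{\mathscr C}=\mathcal L^{\mathsf{reg}}$ in the third.

**Theorem 5.1** (characterisation theorem). *An MSO formula $\varphi$ is invariant under labelled trace equivalence on $\mathscr C$ iff it is equivalent on $\mathscr C$ to a formula of $\mathcal L_{\mathscr C}$.*

*Moreover, for a class $\mathscr D$ of finite pointed structures, the following are equivalent:*

1. *$\mathscr D$ is invariant and has finite index;*
2. *$\mathscr D$ is invariant and MSO-definable;*
3. *$\mathscr D$ is definable in $\mathcal L^\sharp$.*

Formulas of $\mathcal L_{\mathscr C}$ are MSO-definable, and they are invariant on $\mathscr C$ by Proposition 3.4. In view of (F1), the theorem follows from the next three propositions.

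Say that a finite set $\Delta$ of diamonds *determines* a property on $\mathscr C$ if the property depends only on the valuation of the distinguished point and on which members of $\Delta$ hold there. Equivalently, the property is defined on $\mathscr C$ by a Boolean combination of propositional variables and members of $\Delta$.

**Proposition 5.2.** *Every invariant class $\mathscr D$ of finite pointed structures with finite index is definable in $\mathcal L^\sharp$.*

*Proof.* Take $h\colon\mathsf{Reg}\to K$ from Proposition 4.1, and let $M=\bigvee_{c\in\Sigma}h(\{c\})[c]$. By Proposition 4.5 with $S=K$, there are programs $e_x$ such that $M^+=\bigvee_{x\in K}x[e_x]$.

For finite $\mathcal A$, the matrix $M_{\mathcal A}$ is the image under $h$ of the matrix with entries $\{c\mid s\xrightarrow{c}t\}$. So $(M_{\mathcal A}^+)_{st}$ is the image of the set of labels of non-empty runs from $s$ to $t$. Using Lemma 3.2,
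$$h(\mathsf{tr}(\mathcal A,a))=\bigvee_{t\in A}(M^+_{\mathcal A})_{at}=\bigvee\{x\in K\mid(\mathcal A,a)\models\langle e_x\rangle\top\}.$$
By Proposition 4.1, the diamonds $\langle e_x\rangle\top$ determine $\mathscr D$. ∎

**Proposition 5.3.** *An MSO formula $\varphi$ that is invariant on image-finite structures is equivalent on them to a formula of $\mathcal L^\sharp$.*

*Proof.* By (F1) and Proposition 5.2, $\varphi$ agrees on finite structures with some $\psi\in\mathcal L^\sharp$. By Proposition 3.4, the MSO formula $\theta=\neg(\varphi\leftrightarrow\psi)$ is invariant on image-finite structures. Suppose that it has an image-finite model $(\mathcal A,a)$, and let $U=V(a)$.

A non-empty prefix-closed set $T\subseteq\Sigma^*$ gives an image-finite structure $T_U$. Its root is the empty word $\epsilon$, with valuation $U$, and its transitions are $w\xrightarrow{c}wc$ for $wc\in T$. By invariance, $T_U\models\theta$ for $T=\{\epsilon\}\cup\mathsf{tr}(\mathcal A,a)$.

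The statement that $T$ is non-empty and prefix-closed and that $T_U\models\theta$ is expressible in MSO over the full $\Sigma$-branching tree. By (F3), some regular $T$ satisfies it. Let $N$ be a trim automaton for $T\setminus\{\epsilon\}$. Then $N_U\sim^{\mathsf{ltr}}T_U$, so $N_U$ is a finite model of $\theta$. This contradicts the choice of $\psi$. ∎

For arbitrary structures we use the linear unravelling of [1], with the multiplicities of its branches made uniform.

**Proposition 5.4.** *An MSO formula $\varphi$ that is invariant on all structures is equivalent to a formula of $\mathcal L^{\mathsf{reg}}$.*

*Proof.* Let $r$ be the quantifier rank of $\varphi$. Regard words as structures with a successor relation, letter predicates and a predicate for the first position. Let $L_1,\dots,L_n$ be the rank-$r$ classes given by (F2), and let $e_i$ be a $\sharp$-free program denoting $L_i$.

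Given $(\mathcal A,a)$, form $\mathbb B(\mathcal A,a)$ from a root of valuation $V(a)$ by attaching $\aleph_0$ disjoint branches labelled $w$ for every $w\in\mathsf{tr}(\mathcal A,a)$. Then $\mathbb B(\mathcal A,a)\sim^{\mathsf{ltr}}(\mathcal A,a)$. The number of branches with label in $L_i$ is $\aleph_0$ if $(\mathcal A,a)\models\langle e_i\rangle\top$, and zero otherwise.

Suppose that $V(a)=V(b)$ and that $(\mathcal A,a)$ and $(\mathcal B,b)$ agree on each $\langle e_i\rangle\top$. Then there is a bijection between the branches of $\mathbb B(\mathcal A,a)$ and $\mathbb B(\mathcal B,b)$ respecting the classes $L_i$. Duplicator wins the $r$-round MSO game on these structures by copying moves at the root and following a winning strategy on each pair of branches separately. By invariance, $(\mathcal A,a)$ and $(\mathcal B,b)$ agree on $\varphi$. Hence the diamonds $\langle e_i\rangle\top$ determine $\varphi$. ∎

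This completes the proof of Theorem 5.1. We record two algorithmic consequences.

**Corollary 5.5.** *Every invariant class of finite pointed structures with finite index is decidable in nondeterministic logarithmic space.*

*Proof.* For fixed $e$, the relation $[\![e]\!]$ is in NL, by induction on $e$. Apply Theorem 5.1, Lemma 3.2 and the closure of NL under complement [13]. ∎

**Corollary 5.6.** *A $\mu$-calculus formula is invariant on finite structures iff it is invariant on image-finite structures. This condition is decidable.*

*Proof.* If $\varphi$ is invariant on finite structures, it agrees there with some $\psi\in\mathcal L^\sharp$. By the finite model property, $\varphi$ and $\psi$ agree everywhere. So $\varphi$ is invariant on image-finite structures by Proposition 3.4. The converse is trivial.

To decide the condition, search in parallel for an equivalent $\psi\in\mathcal L^\sharp$ and for two finite $\sim^{\mathsf{ltr}}$-equivalent structures distinguished by $\varphi$. Candidates can be checked using (F4) and equivalence of finite automata, respectively. Exactly one search succeeds. ∎

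**Remark 5.7.** The first-order theorem of [1] is the case where no iteration is needed. By Otto [17], a first-order formula of rank $r$ that is bisimulation invariant on all (respectively, finite) structures is equivalent there to a modal formula of depth $k=2^r-1$. If two structures agree on the initial valuation and on traces of length at most $k$, then their subset constructions, allowing infinite subsets, are $k$-bisimilar. So an invariant formula of rank $r$ is determined by the diamonds $\langle w\rangle\top$ with $w\in\Sigma^+$ and $|w|\le2^r-1$.

## 6 Preservation theorems

For $c=(\alpha,U)$, let $c^\uparrow$ be the union of the letters $(\alpha,U')$ with $U'\supseteq U$. Let $e^\uparrow$ be obtained from $e$ by replacing each letter $c$ with $c^\uparrow$. We consider two fragments of $\mathcal L_{\mathscr C}$, both built using only $\top,\bot,\wedge,\vee$.

- The *existential* fragment $\exists\mathcal L_{\mathscr C}$ is generated by the literals and the diamonds of $\mathcal L_{\mathscr C}$.
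- The *existential positive* fragment $\exists^+\mathcal L_{\mathscr C}$ is generated by the propositional variables and the diamonds of $\mathcal L_{\mathscr C}$ of the form $\langle e^\uparrow\rangle\top$.

We need two constructions, each of which preserves all three choices of $\mathscr C$. First, given $(\mathcal A,a)$ and $(\mathcal B,b)$ with $V(a)=V(b)$, form their *choice* by adding to their disjoint union a new distinguished point $o$. This point has the same valuation as $a$ and $b$, and the outgoing transitions of both.

**Lemma 6.1.** *A diamond holds in the choice of $(\mathcal A,a)$ and $(\mathcal B,b)$ iff it holds in at least one of them.*

*Proof.* Working in the choice, we show by induction on $e$ that, for all $X$,
$$o\in\langle e\rangle X\iff a\in\langle e\rangle X\text{ or }b\in\langle e\rangle X.$$
This is clear for $\varnothing$, letters and unions. The sets $\langle ef\rangle X$ and $\langle e^+\rangle X$ have the form $\langle e\rangle Y$, and by Lemma 3.3 so does $\langle e^\sharp\rangle X$. The hypothesis for $e$ therefore covers the remaining cases. Finally, $a$ and $b$ are bisimilar to their copies in the choice. ∎

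Second, let $\mathcal A^\downarrow$ have states $(s,U)$ with $s\in A$ and $U\subseteq V(s)$. The valuation of $(s,U)$ is $U$, and $R_\alpha((s,U),(t,U'))$ holds iff $R_\alpha(s,t)$ does.

**Lemma 6.2.** *For $U\subseteq V(a)$, we have $(\mathcal A^\downarrow,(a,U))\models\langle e\rangle\top$ iff $(\mathcal A,a)\models\langle e^\uparrow\rangle\top$.*

*Proof.* Let $\pi$ be the first projection. We show that $\langle e\rangle\pi^{-1}X=\pi^{-1}\langle e^\uparrow\rangle X$ by induction on $e$. For letters this follows from the definitions, and $\varnothing$, union and concatenation are immediate. Since $\pi^{-1}$ preserves all unions and intersections, the ordinal approximants of both kinds of fixpoint correspond. ∎

**Theorem 6.3** (preservation theorems). *Let $\varphi$ be an MSO formula.*

1. *It is preserved under $\subseteq^{\mathsf{ltr}}$ on $\mathscr C$ iff it is equivalent on $\mathscr C$ to a formula of $\exists\mathcal L_{\mathscr C}$.*
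2. *It is preserved under $\subseteq^{\mathsf{tr}}$ on $\mathscr C$ iff it is equivalent on $\mathscr C$ to a formula of $\exists^+\mathcal L_{\mathscr C}$.*

*On finite structures, $\varphi$ may be replaced by any class of finite index.*

*Proof.* (1) Existential formulas are preserved by Proposition 3.4. Conversely, a preserved $\varphi$ is invariant, so Theorem 5.1 gives a finite set $\Delta$ of diamonds of $\mathcal L_{\mathscr C}$ that determines it. Write $\Delta(\mathcal A,a)$ for the members of $\Delta$ that hold in $(\mathcal A,a)$.

Suppose that $(\mathcal A,a)\models\varphi$, that $V(a)=V(b)$, and that $\Delta(\mathcal A,a)\subseteq\Delta(\mathcal B,b)$. The choice of the two structures is $\subseteq^{\mathsf{ltr}}$-above $(\mathcal A,a)$, so it satisfies $\varphi$. By Lemma 6.1 it agrees with $(\mathcal B,b)$ on $\Delta$. Hence $(\mathcal B,b)\models\varphi$.

Let $\chi_U$ be the conjunction of literals describing the valuation $U$. We have shown that $\varphi$ is equivalent to the disjunction of the formulas $\chi_{V(a)}\wedge\bigwedge\Delta(\mathcal A,a)$ over its models in $\mathscr C$. Only finitely many distinct formulas occur.

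(2) If $(\mathcal A,a)\subseteq^{\mathsf{tr}}(\mathcal B,b)$, then $(\mathcal A^\downarrow,(a,\varnothing))\subseteq^{\mathsf{ltr}}(\mathcal B^\downarrow,(b,\varnothing))$. So existential positive formulas are preserved, by Lemma 6.2 and Proposition 3.4.

Conversely, let $\varphi$ be preserved under $\subseteq^{\mathsf{tr}}$, and hence under $\subseteq^{\mathsf{ltr}}$. By the proof of (1), it is equivalent to some $\bigvee_i(\chi_{U_i}\wedge\theta_i)$, where each $\theta_i$ is a conjunction of diamonds. Let $\theta_i^\uparrow$ be the result of applying $e\mapsto e^\uparrow$ to these diamonds, and put
$$\psi=\bigvee_i\Big(\bigwedge_{p\in U_i}p\ \wedge\ \theta_i^\uparrow\Big).$$

If $(\mathcal A,a)\models\varphi$, then $(\mathcal A^\downarrow,(a,V(a)))\models\varphi$ by preservation. Lemma 6.2 then gives $(\mathcal A,a)\models\psi$.

If $(\mathcal A,a)$ satisfies the $i$-th disjunct of $\psi$, then $(\mathcal A^\downarrow,(a,U_i))$ satisfies $\chi_{U_i}\wedge\theta_i$, and hence $\varphi$. Since $(\mathcal A^\downarrow,(a,U_i))\subseteq^{\mathsf{tr}}(\mathcal A,a)$, we obtain $(\mathcal A,a)\models\varphi$. ∎

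## 7 Separation results

We first show that quantification over infinite runs cannot replace $\sharp$.

**Proposition 7.1.** *Let $c=(\alpha,\varnothing)$ and $d=(\beta,\varnothing)$ with $\alpha\ne\beta$. On finite structures, $\langle c^\sharp d\rangle\top$ is not a Boolean combination of propositional variables and statements "some run has its label in $L$", even for arbitrary $L\subseteq\Sigma^+\cup\Sigma^\omega$.*

*Proof.* All valuations below are empty. Let $\mathcal A$ have a root with a $c$-loop and a $d$-transition to a sink. Let $\mathcal B_n$ be a $c$-path of length $n$ from the root, with a $c$-loop at its last state and a $d$-transition from each earlier state to a sink. By Lemma 3.2, the formula holds in $\mathcal A$ and in no $\mathcal B_n$.

The set of labels of finite and infinite runs of $\mathcal A$ is the increasing union of the corresponding sets for the $\mathcal B_n$. So, for large $n$, the structures $\mathcal A$ and $\mathcal B_n$ agree on any given finite set of such statements. ∎

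The *$\sharp$-depth* of a program or formula is the maximal nesting of $\sharp$ in it. To separate the levels, we use the *cycle rank* $\mathrm{cr}$ of a finite directed graph [10]. An acyclic graph has rank $0$. A strongly connected graph $\Gamma$ containing a cycle has rank $1+\min_v\mathrm{cr}(\Gamma-v)$. Any other graph has the maximal rank of its strongly connected components. Cycle rank is monotone under subgraphs, and deleting a vertex lowers it by at most one.

**Lemma 7.2.** *If $\psi\in\mathcal L^\sharp$ has $\sharp$-depth at most $n$ and has a finite model, then it has a finite model of cycle rank at most $n$.*

*Proof.* Let $(\mathcal A,a)$ be a finite model. Note that homomorphisms preserving valuations exactly also preserve each $[\![e]\!]$. A *witness* for $(s,t)\in[\![e]\!]$ is a finite structure with such a homomorphism to $\mathcal A$ and two distinct states:

- an *entry*, which maps to $s$ and has no incoming edges;
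- an *exit*, which maps to $t$ and has no outgoing edges.

We require that $[\![e]\!]$ relate the entry to the exit.

By induction on $e$, each pair in $[\![e]\!]$ has a witness whose cycle rank is at most the $\sharp$-depth of $e$. For a letter, use a single edge. For a union, use a witness for one summand. For concatenation and ${}^+$, glue witnesses in series, which creates no new cycles. For $f^\sharp$, take witnesses for the three pairs $(s,m),(m,m),(m,t)\in[\![f^+]\!]$, and identify the four endpoints that stand for $m$. Deleting the resulting vertex leaves a subgraph of the disjoint union of the three witnesses, so the rank rises by at most one.

Now choose a witness starting at $a$ for each diamond of $\psi$ that is true at $a$, and identify their entries. If there are none, take a single state of valuation $V(a)$. The result has cycle rank at most $n$. It satisfies the chosen diamonds, and it satisfies no other diamond of $\psi$ because it maps to $(\mathcal A,a)$. Hence it satisfies $\psi$. ∎

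**Theorem 7.3.** *For each $n\ge0$, over one action and $n$ propositional variables, there is a diamond of $\sharp$-depth $n+1$ that is not equivalent on finite structures to any formula of $\mathcal L^\sharp$ of $\sharp$-depth at most $n$.*

*Proof.* Identify valuations with strings $v\in\{0,1\}^n$, and write $c_v$ for the corresponding letters. For binary strings $v$ of length at most $n$, put
$$e_v=(c_v)^\sharp\ \text{ if }|v|=n,\qquad e_v=(e_{v0}\,e_{v1})^\sharp\ \text{ if }|v|<n.$$
The diamond $\langle e_\epsilon\rangle\top$ has $\sharp$-depth $n+1$. It holds in the complete graph, with loops, that has one state for each valuation.

In a finite structure, let $A_v$ be the set of states whose valuation extends $v$. We claim that, if $(s,t)\in[\![e_v]\!]$, then there is a non-empty walk from $s$ to $t$ whose states after the first lie in $A_v$ and induce a graph of cycle rank at least $n+1-|v|$.

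We use downward induction on $|v|$. If $|v|=n$, the definition of $[\![(c_v)^\sharp]\!]$ gives such a walk containing a cycle. If $|v|<n$, let $m$ be the middle state in the definition of $[\![e_v]\!]$, and concatenate the walks supplied by induction for all the $e_{v0}$- and $e_{v1}$-steps. The closed walk at $m$ induces a strongly connected graph. It contains two disjoint subgraphs of rank at least $n-|v|$, one in $A_{v0}$ and one in $A_{v1}$. Deleting any vertex leaves one of them intact, so its rank is at least $n+1-|v|$. This proves the claim.

Thus every finite model of $\langle e_\epsilon\rangle\top$ has cycle rank at least $n+1$, and Lemma 7.2 gives the result. ∎

## 8 Future Work

The decision procedure of Corollary 5.6 gives no complexity bound, and we leave open the cost of translating a $\mu$-calculus formula into $\mathcal L^\sharp$. Theorem 7.3 uses a signature that grows with $n$, so the hierarchy over a fixed signature also remains to be settled.

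A second direction concerns finer linear semantics, such as ready traces and the bijective labelled trace equivalence of [1]. Proposition 4.1 relies on all trim automata for a language giving equivalent structures. This fails for both relations, so they would require a different algebra.

## References

[1] S. Abramsky, Y. Montacute and N. Shah. Linear arboreal categories. *ENTICS* 4 (MFPS 2024).

[2] J. van Benthem. *Modal Correspondence Theory*. PhD thesis, University of Amsterdam, 1976.

[3] M. Bojańczyk and T. Colcombet. Bounds in ω-regularity. *LICS*, 2006.

[4] M. Bojańczyk, H. Straubing and I. Walukiewicz. Wreath products of forest algebras, with applications to tree logics. *Logical Methods in Computer Science* 8(3:19), 2012.

[5] J. R. Büchi. Weak second-order arithmetic and finite automata. *Z. Math. Logik Grundlagen Math.* 6, 1960.

[6] T. Colcombet. Regular cost functions, Part I: logic and algebra over words. *Logical Methods in Computer Science* 9(3), 2013.

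[7] T. Colcombet, A. Doumane and D. Kuperberg. Tree algebras and bisimulation-invariant MSO on finite graphs. *ICALP*, 2025. Extended version: arXiv:2407.12677.

[8] J. H. Conway. *Regular Algebra and Finite Machines*. Chapman and Hall, 1971.

[9] B. Courcelle. The monadic second-order logic of graphs I: recognizable sets of finite graphs. *Information and Computation* 85, 1990.

[10] L. C. Eggan. Transition graphs and the star-height of regular events. *Michigan Mathematical Journal* 10, 1963.

[11] R. van Glabbeek. The linear time–branching time spectrum I. In *Handbook of Process Algebra*, 2001.

[12] V. M. Glushkov. The abstract theory of automata. *Russian Mathematical Surveys* 16, 1961.

[13] N. Immerman. Nondeterministic space is closed under complementation. *SIAM Journal on Computing* 17, 1988.

[14] D. Janin and I. Walukiewicz. On the expressive completeness of the propositional mu-calculus with respect to monadic second order logic. *CONCUR*, 1996.

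[15] D. Kozen. A finite model theorem for the propositional μ-calculus. *Studia Logica* 47, 1988.

[16] R. McNaughton and H. Yamada. Regular expressions and state graphs for automata. *IRE Transactions on Electronic Computers* 9, 1960.

[17] M. Otto. Bisimulation invariance and finite models. In *Logic Colloquium '02*, Lecture Notes in Logic 27, 2006. See also his note *Elementary proof of the van Benthem–Rosen characterisation theorem*, TU Darmstadt, 2004.

[18] M. O. Rabin. *Automata on Infinite Objects and Church's Problem*. American Mathematical Society, 1972.

[19] E. Rosen. Modal logic over finite structures. *Journal of Logic, Language and Information* 6, 1997.

[20] R. S. Streett and E. A. Emerson. An automata theoretic decision procedure for the propositional mu-calculus. *Information and Computation* 81, 1989.

[21] T. Wilke. Classifying discrete temporal properties. *STACS*, 1999.
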